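# Modified BDF$k$ schemes in logarithmic time for quasilinear subdiffusion with a singular source term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time stepping for quasilinear subdiffusion with bounded measurable initial data and a singular source term. In the variable $\log t$ the fractional derivative is again a convolution. We discretize it by a filtered BDF$k$ formula, which is positive definite for every order $k$ and needs one elliptic solve per step. We prove that the solution is analytic in $\log t$, uniformly down to $t=0$. It follows that the scheme converges with any prescribed order $k$, and that increasing $k$ as the logarithmic step $\tau$ decreases gives the error $O(e^{-c/\sqrt\tau})$. Up to the value of $c$, no positive definite convolution formula on the same mesh does better. Thus the second-order barrier of Dahlquist is replaced, for $0<\alpha<1$, by a root-exponential one.

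## 1. Introduction

In a subdiffusive medium the mean squared displacement of a tracer grows like $t^\alpha$, $0<\alpha<1$ [22]. If the diffusivity $a$ depends on the concentration, the model is
$$\partial_t^\alpha(u-v)-\nabla\cdot(a(u)\nabla u)=f(u)+g,$$
where $v$ is the initial value. Here $\partial_t^\alpha=\partial_tJ^{1-\alpha}$ and $J^\alpha\varphi=\Gamma(\alpha)^{-1}t^{\alpha-1}*\varphi$. With $\Phi'=a$ and $A=-\Delta$ under Dirichlet conditions, it becomes
$$\partial_t^\alpha(u-v)+A\Phi(u)=f(u)+g(t),\qquad 0<t\le T. \tag{1.1}$$
Several formulations of subdiffusion lead to singular sources of the form
$$g=t^\mu q(x,t),\ \ \mu\ge-\alpha,\qquad\text{or}\qquad g=t^\mu*q(x,t),\ \ \mu>-1. \tag{1.2}$$
For linear equations with these sources, Chen, Shi and Zhou [5] restored second-order accuracy to BDF2 convolution quadrature. They asked for extensions to higher order and to nonlinear models. Shi and Chen [24] reached order six in the linear case.

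Two lines of work treat nonlinear problems. The first uses convolution quadrature [21] on uniform meshes, with starting corrections as in [13]. For semilinear equations it gives first order for nonsmooth data [1], and order at most $1+2\alpha$ for smooth data [25]. For quasilinear equations, Jin, Quan, Wohlmuth and Zhou [14] proved order $1+\alpha-\epsilon$ for $v\in W^{2,4}$ on $C^2$ domains, under further conditions on the data; see also [20].

The second line refines the mesh near $t=0$. The L1 scheme has been analysed for quasilinear equations [15], and a method of order $3-\alpha$ for semilinear ones [16]. Exponential integrators attain arbitrary order [18, 27] and spectral accuracy [19]. These integrators rest on the solution operator of a fixed linear part, so they concern semilinear equations.

Two obstacles stand in the way of high order for (1.1). Bounds for high time derivatives of the solution are missing. Moreover, a nonlinear energy argument needs a positive definite discrete derivative, and for $\alpha=1$ this limits multistep methods to order two [8, 9].

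In this paper we remove both obstacles. We work on the mesh $t_n=t_0e^{n\tau}$, with $v\in L^\infty(\Omega)$ and analytic $\Phi$, $f$ and $q$. The results are as follows.

* The solution satisfies $\|(t\partial_t)^mu(t)\|_{L^\infty}\le C^{m+1}m!$ for all $m$ (Theorem 3.5). The domain may be any bounded open set, and no compatibility is required.
* For every $k\ge1$ an explicit multistep formula is positive definite, and its error satisfies
$$\|u(t_n)-U^n\|_{L^2}\le Ct_n^{-\alpha/2}\Big[(Ck^2\tau)^k+\tau^{-2}(t_0/t_n)^{(1-\alpha)/2}\Big]$$
with $C$ independent of $k$ (Theorem 4.3). Hence $N$ elliptic solves give the error $O(e^{-cN^{1/3}})$ (Theorem 5.1). If $f=0$, the constant is also independent of $T$.
* The resulting rate $e^{-c/\sqrt\tau}$ is optimal among all positive definite convolution formulas on this mesh (Theorem 6.1).

Several ingredients have precedents. Grigorieff and Schroll [10] constructed $A(\theta)$-stable multistep methods of arbitrary order, and Jeltsch and Nevanlinna [12] studied how stability limits accuracy. Quadrature in $\log t$ was used for the Hadamard derivative, a different operator, in [26]. Comparing a solution with its time dilations goes back to Bénilan and Crandall [3], and Ignat [11] used it for fractional equations in $L^1$. The parameter trick is due to Angenent [2]; see [7] for fractional equations and [6] for fractional Schauder estimates. The $H^{-1}$ energy method is that of Brezis [4].

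Section 2 defines the scheme, and Section 3 proves analyticity. Sections 4 and 5 contain the error analysis for general sources and for (1.2). Section 6 proves the lower bound.

## 2. The BDF$k$ method in logarithmic time

We write $\|\cdot\|$ and $|\cdot|_\infty$ for the norms of $L^2(\Omega)$ and $L^\infty(\Omega)$, and put $\|\varphi\|_{-1}=\|A^{-1/2}\varphi\|$. We make three assumptions.

**(A1)** The set $\Omega$ has finite measure. The operator $A$ is self-adjoint in $L^2(\Omega)$ with $A\ge\lambda_1>0$. For every $\varepsilon>0$, $0\le\varphi\le1$ implies $0\le(I+\varepsilon A)^{-1}\varphi\le1$.

**(A2)** The data are real and $v\in L^\infty(\Omega)$. For some $r\in(0,\frac12]$, the function $G(t)=t^\alpha g(t)$ extends to a bounded holomorphic $L^\infty(\Omega)$-valued function on
$$\Sigma_r=\{\lambda t:\ |\lambda-1|<r,\ 0<t\le T\}.$$

**(A3)** We have $\Phi,f\in C^2(\mathbb R)$, $\Phi(0)=0$ and $0<a_0\le\Phi'\le a_1$, and $\Phi''$, $f'$, $f''$ are bounded. Both functions are real analytic near $[-M,M]$, where
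$$M=\Big(|v|_\infty+\Gamma(1-\alpha)\sup_t|G|_\infty+\frac{|f(0)|T^\alpha}{\Gamma(1+\alpha)}\Big)E_\alpha(L_0T^\alpha),\qquad L_0=\sup_{w\ne0}\Big(\frac{f(w)-f(0)}{w}\Big)_+ .$$
Here $E_\alpha$ is the Mittag-Leffler function.

Assumption (A1) holds for the Dirichlet Laplacian on any bounded open set and for its fractional powers of order less than one. Any analytic $\Phi$ with $\Phi(0)=0$ and $\Phi'>0$, and the Allen–Cahn term $f(w)=w-w^3$, satisfy (A3) after a modification outside $[-M-1,M+1]$.

A *solution* of (1.1) is a function $u\in L^\infty((0,T)\times\Omega)$ with
$$A^{-1}(u-v)=J^\alpha\big(A^{-1}(f(u)+g)-\Phi(u)\big). \tag{2.1}$$
The constants $c,C>0$ depend only on $\alpha,T,\lambda_1,|\Omega|,\Phi,f,|v|_\infty,r$ and the bound of $G$. If $f=0$ they do not depend on $T$.

### 2.1. Discretization schemes

Put $\beta=(1-\alpha)/2$ and $c_\alpha=\alpha/\Gamma(1-\alpha)$. For bounded $\varphi$ that is locally Hölder continuous with exponent greater than $\alpha$, Marchaud's formula [23] states that
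$$\partial_t^\alpha\varphi(t)=\frac{t^{-\alpha}\varphi(t)}{\Gamma(1-\alpha)}+c_\alpha\int_0^t\frac{\varphi(t)-\varphi(t')}{(t-t')^{1+\alpha}}\,dt'. \tag{2.2}$$
Substitute $t=e^s$ and $t'=e^{s-\sigma}$. Then $t^\beta\varphi\mapsto t^{1-\beta}\partial_t^\alpha\varphi$ is a causal convolution operator in $s$, bounded from $H^1(\mathbb R)$ to $L^2(\mathbb R)$. Taking $\varphi=t^{p-\beta}$ identifies its symbol:
$$t^{1-\beta}\partial_t^\alpha\varphi=K(\partial_s)[t^\beta\varphi],\qquad K(p)=\frac{\Gamma(p+\beta+\alpha)}{\Gamma(p+\beta)}. \tag{2.3}$$

Let $\rho=(1-\alpha)/4$. For $k\ge1$ define the rational function
$$\delta_k(\xi)=z\sum_{j=1}^k\frac{\tilde z^{\,j-1}}{j},\qquad z=1-\xi,\qquad \tilde z=z\Big[1-\Big(\frac{kz}{kz+\rho}\Big)^k\Big]. \tag{2.4}$$
With $z$ in place of $\tilde z$ this is the BDF$k$ polynomial. The filtered difference $\tilde z$ agrees with $z$ to high order at $\xi=1$, but stays small on the whole unit disc.

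On the mesh $t_n=t_0e^{n\tau}\le T$, with $0<\tau\le1$, we set
$$\partial_\tau^\alpha\varphi^n=t_n^{\beta-1}\sum_{j=0}^{n-1}\omega_j\,t_{n-j}^\beta\varphi^{n-j},\qquad \sum_{j\ge0}\omega_j\xi^j=K\big(\delta_k(\xi)/\tau\big). \tag{2.5}$$
The scheme is
$$\partial_\tau^\alpha V^n+A\Phi(U^n)=f(U^n)+g(t_n),\qquad U^n=V^n+v,\qquad n\ge1. \tag{2.6}$$
It needs no starting values or corrections, and its weights do not depend on $n$.

### 2.2. The generating function

**Lemma 2.1.** *On the sector $|\arg p|\le2\pi/3$, including $p=0$, the function $K$ is Lipschitz and $c(1+|p|)^\alpha\le|K(p)|\le C(1+|p|)^\alpha$. Moreover,*
$$|\arg K(p)|\le\frac{\alpha\pi}2+\frac52\Big(|\arg p|-\frac\pi2\Big)_+.$$

*Proof.* The sector contains no zero or pole of $K$, so Stirling's formula gives the bounds for $|K|$. The series for the trigamma function gives
$$\frac{K'(p)}{K(p)}=\sum_{n\ge0}\int_{n+\beta}^{n+\beta+\alpha}\frac{d\sigma}{(p+\sigma)^2}.$$
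Hence $K'$ is bounded on the sector, and $K$ is Lipschitz there.

By the reflection formula, $1/K(i\nu)$ is a positive multiple of $\cos(\pi\alpha/2+i\pi\nu)$ for real $\nu$. Thus $|\arg K|\le\alpha\pi/2$ on the imaginary axis. Since $\arg K$ is bounded and harmonic, the same holds for $\operatorname{Re}p\ge0$.

Finally, for $\pi/2\le\phi=|\arg p|\le2\pi/3$, the angular derivative of $\arg K$ is at most
$$\Big|\frac{pK'(p)}{K(p)}\Big|\le|p|\int_0^\infty\frac{d\sigma}{|p+\sigma|^2}=\frac{\phi}{\sin\phi}<\frac52. \qquad\square$$

**Lemma 2.2.** *For all $k\ge1$, $|\xi|\le1$ and $\theta\in\mathbb R$,*
$$|\delta_k(\xi)-(1-\xi)|\le\tfrac23\rho\,|1-\xi|,\qquad |\delta_k(e^{-i\theta})-i\theta|\le3|\theta|\,(k|\theta|/\rho)^k.$$

*Proof.* Let $w=kz/(kz+\rho)$. Since $\operatorname{Re}z\ge0$, we have $|w|\le\min(1,k|z|/\rho)$. Therefore
$$|\tilde z|\le k|z||1-w|=\rho|w|\le\rho<\tfrac14.$$
The first bound follows from $\sum_{j\ge2}\rho^{j-1}/j\le2\rho/3$. It implies the second when $|\theta|>\rho/k$.

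Let $|\theta|\le\rho/k$ and $z=1-e^{-i\theta}$. Then $|z|\le|\theta|<\frac14$ and $|\tilde z-z|\le|\theta|(k|\theta|/\rho)^k$. The polynomial $\sum_{j=1}^k\zeta^{j-1}/j$ is $1$-Lipschitz on $|\zeta|\le\frac14$. Also $|\sum_{j=1}^kz^j/j-i\theta|\le|\theta|^{k+1}$, because $i\theta=-\log(1-z)$. These estimates give the second bound. $\square$

**Lemma 2.3 (positivity).** *Let $\psi^1,\dots,\psi^m$ lie in a real Hilbert space $H$, and let $\widetilde\psi(\xi)=\sum_n\psi^n\xi^n$. Then, with $c$ depending only on $\alpha$,*
$$\sum_{n=1}^m\Big(\sum_{j=0}^{n-1}\omega_j\psi^{n-j},\psi^n\Big)_H\ge c\int_{-\pi}^\pi\Big(1+\frac{|\theta|}\tau\Big)^\alpha\|\widetilde\psi(e^{-i\theta})\|_H^2\,d\theta.$$

*Proof.* Lemma 2.2 gives $|\arg\delta_k(\xi)|\le\pi/2+\pi\rho/3$ on the closed disc. So $K(\delta_k/\tau)$ is analytic near that disc, and Lemma 2.1 gives
$$|\arg K(\delta_k/\tau)|\le\frac{\alpha\pi}2+\frac{5\pi}{24}(1-\alpha)<\frac\pi2.$$
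Since $|\delta_k(e^{-i\theta})|\ge c|\theta|$ on $[-\pi,\pi]$, we obtain $\operatorname{Re}K(\delta_k(e^{-i\theta})/\tau)\ge c(1+|\theta|/\tau)^\alpha$. Parseval's identity finishes the proof. $\square$

## 3. Regularity analysis: analyticity in logarithmic time

Until the last step of this section, $A$ is replaced by its Yosida approximation
$$A_\varepsilon=\varepsilon^{-1}(I-P),\qquad P=(I+\varepsilon A)^{-1},$$
which we again denote by $A$. We use only that $P$ is a positive contraction on $L^\infty(\Omega)$, so all constants are independent of $\varepsilon$. Picard iteration gives a unique bounded continuous solution $u:(0,T]\to L^\infty(\Omega)$ of
$$u=\bar u_0+J^\alpha\big(f(u)-A\Phi(u)\big),\qquad \bar u_0=v+J^\alpha g. \tag{3.1}$$

### 3.1. A few technical lemmas

Let $D_\eta\varphi(t)=\varphi(t)-\varphi(e^{-\eta}t)$ and
$$\|\varphi\|_{\kappa,t}=\sup_{t'\le t}|\varphi(t')|_\infty+\sup_{t'\le t,\ \eta>0}\eta^{-\kappa}|D_\eta\varphi(t')|_\infty .$$
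These are Hölder norms in $\log t$. They satisfy $\|t^\alpha\varphi\|_{\kappa,t}\le Ct^\alpha\|\varphi\|_{\kappa,t}$ for $0<\kappa\le1$.

Fix $0<\gamma<\min(\alpha,1-\alpha)$. Let $\mathcal B$ be the complex Banach algebra with norm $\|\cdot\|_{\gamma,T}$. We also use the fractional Gronwall inequality: a bounded function $H\ge0$ with $H\le C_1+C_2J^\alpha H$ satisfies $H\le C_1E_\alpha(C_2T^\alpha)$.

**Lemma 3.1.** *Let $\varphi$ be bounded and continuous, and let $Y=t^{-\alpha}J^\alpha\varphi$. Then $\|Y\|_{\alpha,t}\le C\sup_{(0,t]}|\varphi|_\infty$. If $\varphi\in\mathcal B$ and $0<\ell\le1$, then*
$$c\|\varphi\|_{\gamma,t}\le\|Y\|_{\gamma+\alpha,t}\le C\|\varphi\|_{\gamma,t}, \tag{3.2}$$
$$|\varphi(t)|_\infty\le C\ell^\gamma\|Y\|_{\gamma+\alpha,t}+C\ell^{-\alpha}\sup_{(0,t]}|Y|_\infty, \tag{3.3}$$
$$\|J^\alpha\varphi\|_{\gamma,t}\le C\,J^\alpha\big[\|\varphi\|_{\gamma,\cdot}\big](t). \tag{3.4}$$

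*Proof.* We have
$$Y(t)=\int_0^\infty j(\sigma)\varphi(e^{-\sigma}t)\,d\sigma,\qquad j(\sigma)=\frac{e^{-\sigma}(1-e^{-\sigma})^{\alpha-1}}{\Gamma(\alpha)}.$$
Since $j\ge0$ and the integral commutes with $D_\eta$, this gives (3.4). Extend $j$ by zero to $\sigma<0$. Then
$$D_\eta Y(t)=-\int_0^\infty\big(j(\sigma)-j(\sigma-\eta)\big)D_\sigma\varphi(t)\,d\sigma.$$
The bounds $j\le C\sigma^{\alpha-1}$ and $|j'|\le C\sigma^{\alpha-2}$ imply
$$\int_0^\infty|j(\sigma)-j(\sigma-\eta)|\,\sigma^\kappa d\sigma\le C\eta^{\kappa+\alpha},\qquad\kappa\in\{0,\gamma\}.$$
This proves the first claim and the right half of (3.2).

Applying (2.2) to $t^\alpha Y$ gives
$$\varphi=\Gamma(1+\alpha)Y+c_\alpha\int_0^\infty(e^\sigma-1)^{-1-\alpha}D_\sigma Y\,d\sigma.$$
Splitting the integral at $\sigma=\ell$ yields (3.3). The left half of (3.2) follows from $|D_\eta D_\sigma Y|_\infty\le2\min(\eta,\sigma)^{\gamma+\alpha}\|Y\|_{\gamma+\alpha,t}$. $\square$

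**Lemma 3.2 (maximum principle).** *Let $w=w_0+J^\alpha(F-B)$ be bounded, with $w_0$ independent of $t$ and $|F(t)|_\infty\le Ct^{-\alpha}$. Suppose that $|\Lambda w(t)-B(t)|_\infty\le\Lambda|w(t)|_\infty$ for some $\Lambda>0$ and all $t$. Then*
$$|w(t)|_\infty\le|w_0|_\infty+J^\alpha[\,|F|_\infty](t).$$
*The hypothesis on $B$ holds for $B=bAw$ whenever $0\le b\le a_1$.*

*Proof.* The kernel $e_\Lambda=t^{\alpha-1}E_{\alpha,\alpha}(-\Lambda t^\alpha)$ is nonnegative, and $\int_0^T\Lambda e_\Lambda<1$. Let $m=|w_0|_\infty+J^\alpha|F|_\infty$. Variation of constants gives
$$w=E_\alpha(-\Lambda t^\alpha)w_0+e_\Lambda*(\Lambda w-B+F),\qquad m=E_\alpha(-\Lambda t^\alpha)|w_0|_\infty+e_\Lambda*(\Lambda m+|F|_\infty).$$
Thus $|w|_\infty-m\le\Lambda e_\Lambda*(|w|_\infty-m)$, which forces $|w|_\infty\le m$.

For the last claim, take $\Lambda\ge a_1/\varepsilon$ and write $\Lambda w-bAw=(\Lambda-b/\varepsilon)w+(b/\varepsilon)Pw$. $\square$

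**Lemma 3.3 (Schauder estimate).** *Let $b\in\mathcal B$ be real with $a_0\le b\le a_1$. For $F\in\mathcal B$, let $y=J^\alpha(F-bAy)$ and put $\mathcal TF=Ay$. Then*
$$\|\mathcal TF\|_{\gamma,t}\le C\|F\|_{\gamma,t},\qquad 0<t\le T,$$
*where $C$ depends only on $\alpha,\gamma,a_0,a_1$ and $\|b\|_{\gamma,T}$.*

*Proof.* Put $\varphi=F-bAy=\partial_t^\alpha y$, $N=\|F\|_{\gamma,t}$ and $Q=\|\varphi\|_{\gamma,t}$. The number $Q$ is finite by Lemma 3.1, because $A$ is bounded. We have $\|Ay\|_{\gamma,t}\le C(N+Q)$, so it suffices to show $Q\le CN$. Lemma 3.2 gives $|y(t')|_\infty\le CNt'^\alpha$ for $t'\le t$.

Fix $t_*\le t$. Replacing $y$ by $t_*^{-\alpha}y(t_*\cdot)$ and $A$ by $t_*^\alpha A$, we may assume $t_*=1$. Below, $[\,\cdot\,]$ is the ordinary $C^\gamma$ seminorm on $(-\infty,1]$.

*Step 1: the frozen operator.* Let $B=b(1)A$. As in Lemma 3.2, $\Lambda-B$ has norm at most $\Lambda$. Hence $e^{-\sigma B}$ is a contraction, and $(\lambda+B)^{-1}$ has norm at most $1/\operatorname{Re}\lambda$ for $\operatorname{Re}\lambda>0$.

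Since $\alpha<1$, the function $B(z^\alpha+B)^{-1}$ is therefore uniformly bounded on a sector $|\arg z|\le\theta_1$ with $\theta_1>\pi/2$. Integration over a Hankel contour of radius $1/\sigma$ shows that its inverse Laplace transform $\mathcal R$ satisfies, in operator norm,
$$\sigma\|\mathcal R(\sigma)\|+\sigma^2\|\mathcal R'(\sigma)\|+\Big\|\int_0^\sigma\mathcal R\Big\|\le C.$$

Let $F_1$ be Hölder continuous and vanish on $(-\infty,0]$. Fix $t'\le1$ and put $\hat F(\sigma)=F_1(t'-\sigma)-F_1(t')$. Then $(\mathcal R*F_1)(t')-(\mathcal R*F_1)(t'-\eta)$ equals
$$\int_0^\eta\mathcal R(\sigma)\big[\hat F(\sigma)-\hat F(\sigma+\eta)+\hat F(\eta)\big]d\sigma-\Big(\int_0^\eta\mathcal R\Big)\hat F(\eta)+\int_\eta^{2\eta}\mathcal R\hat F+\int_{2\eta}^\infty\big(\mathcal R(\sigma)-\mathcal R(\sigma-\eta)\big)\hat F(\sigma)\,d\sigma .$$
Each term is at most $C[F_1]\eta^\gamma$. Consequently, if $\partial_t^\alpha w+Bw=F_1$ with zero initial value, then $Bw=\mathcal R*F_1$ and $[\partial_t^\alpha w]\le C[F_1]$.

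*Step 2: localization.* Let $0<\ell\le\frac14$. Choose a smooth $0\le\chi\le1$ that vanishes on $(-\infty,1-2\ell]$ and equals one on $[1-\ell,1]$. By (2.2), $\partial_t^\alpha(\chi y)=\chi\varphi+\mathcal Cy$, where
$$\mathcal Cy(t')=c_\alpha\int_0^{t'}\frac{\chi(t')-\chi(\sigma)}{(t'-\sigma)^{1+\alpha}}\,y(\sigma)\,d\sigma.$$
This kernel is $O((t'-\sigma)^{-\alpha})$, and its $t'$-derivative is $O((t'-\sigma)^{-1-\alpha})$. Since $\gamma<1-\alpha$, we get $[\mathcal Cy]\le C_\ell N$.

The function $w=\chi y$ satisfies $\partial_t^\alpha w+Bw=F_1$ with
$$F_1=\chi F+\chi\,(b(1)-b)Ay+\mathcal Cy.$$
On the support of $\chi$ we have $|b(1)-b|_\infty\le C\ell^\gamma$. Hence
$$[F_1]\le C\ell^\gamma Q+C_\ell\big(N+\sup|\varphi|_\infty\big),$$
where the supremum is over the original interval $(0,t]$.

On $[1-\ell,1]$ we have $\varphi=\partial_t^\alpha w-\mathcal Cy$. So Step 1 gives the same bound for $\eta^{-\gamma}|D_\eta\varphi(1)|_\infty$ when $e^{-\eta}\ge1-\ell$. For larger $\eta$ that bound is trivial.

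Take the supremum over $t_*$ and fix $\ell$ small. This yields $Q\le C(N+\sup|\varphi|_\infty)$. Finally, (3.2) and (3.3) give $\sup|\varphi|_\infty\le C\ell_1^\gamma Q+C\ell_1^{-\alpha}N$ for every $\ell_1\le1$. A small $\ell_1$ completes the proof. $\square$

### 3.2. Estimates for the nonlinear problem

The next lemma is where $\alpha<1$ is decisive. The maximum principle controls increments of a potential $y$, and $\Phi(u)=-\partial_t^\alpha y$ costs less than one derivative.

**Lemma 3.4.** *The solution of (3.1) satisfies $|u|\le M$ and $\|u\|_{\gamma,T}\le C$.*

*Proof.* Write $f(u)=f(0)+L_0u-b_0u$, where $b_0\ge0$ is bounded. Put $B=A\Phi(u)+b_0u$ and $m=|u(t)|_\infty$. For large $\Lambda$, the map $w\mapsto(\Lambda-b_0)w-\Phi(w)/\varepsilon$ is increasing. Also $\Phi(-m)\le P\Phi(u)\le\Phi(m)$. Hence $|\Lambda u-B|_\infty\le\Lambda m$. Lemma 3.2 and Gronwall's inequality give $|u|\le M$.

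With the kernel $j$ of Lemma 3.1,
$$\bar u_0(t)=v+\int_0^\infty e^{\alpha\sigma}j(\sigma)\,G(e^{-\sigma}t)\,d\sigma, \tag{3.5}$$
and $e^{\alpha\sigma}j$ is integrable. Cauchy's estimate bounds $t\partial_tG$, so $\|\bar u_0\|_{1,T}\le C$. Since $A$ is bounded, (3.1) and Lemma 3.1 show that $H(t)=\|u\|_{\gamma,t}$ is finite.

Write
$$u=\bar u+Ay,\qquad\bar u=\bar u_0+J^\alpha f(u),\qquad y=-J^\alpha\Phi(u).$$
By (3.2), $\|\bar u\|_{\gamma+\alpha,t}\le C+Ct^\alpha H(t)$. If $f=0$, the second term is absent.

Let $\lambda=e^{-\eta}$ and $u_\lambda=u(\lambda\,\cdot)$. Then $y(\lambda\,\cdot)=-\lambda^\alpha J^\alpha\Phi(u_\lambda)$. Write $\Phi(u)-\Phi(u_\lambda)=b\,D_\eta u$ with $a_0\le b\le a_1$. The increment $w=D_\eta y$ satisfies
$$w=-J^\alpha\big(bAw+b\,D_\eta\bar u+(1-\lambda^\alpha)\Phi(u_\lambda)\big).$$
Lemma 3.2 gives
$$|w(t)|_\infty\le C\eta^{\gamma+\alpha}t^\alpha\big(1+J^\alpha H(t)\big).$$

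The function $Y=t^{-\alpha}y$ is bounded, and $D_\eta Y=t^{-\alpha}w+(\lambda^\alpha-1)Y(\lambda\,\cdot)$. Since $J^\alpha H$ is nondecreasing, it follows that $\|Y\|_{\gamma+\alpha,t}\le C(1+J^\alpha H(t))$. By (3.2), the same bound holds for $\|\Phi(u)\|_{\gamma,t}$. As $\Phi'\ge a_0$, we obtain $H\le C+CJ^\alpha H$, and Gronwall's inequality applies. $\square$

**Theorem 3.5.** *Under (A1)–(A3), problem (1.1), with the original operator $A$, has a unique solution. It satisfies $|u|\le M$ and*
$$|(t\partial_t)^mu(t)|_\infty\le C^{m+1}m!,\qquad 0<t\le T,\quad m\ge0. \tag{3.6}$$
*Moreover, $\Phi(u(t))\in D(A)$ and (1.1) holds for every $t$.*

*Proof.* *Step 1: (3.6) for the Yosida approximation.* For complex $\lambda$ near $1$ we seek $h\in\mathcal B$ with
$$u+h=\bar u_0(\lambda\,\cdot)+\lambda^\alpha J^\alpha\big(f(u+h)-A\Phi(u+h)\big). \tag{3.7}$$
Put $b=\Phi'(u)$, $b_1=f'(u)$ and
$$Z_1=\lambda^\alpha\Phi(u+h)-\Phi(u)-bh,$$
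$$Z_2=\bar u_0(\lambda\,\cdot)-\bar u_0+J^\alpha\big(\lambda^\alpha f(u+h)-f(u)-b_1h\big).$$

By Lemma 3.4, $\|\Phi^{(n)}(u)\|_{\gamma,T}\le C^{n+1}n!$, and likewise for $f$. Together with (3.5) and (A2), this shows that $Z_1$ and $Z_2$ are bounded holomorphic $\mathcal B$-valued functions of $(\lambda,h)$ on a fixed neighbourhood of $(1,0)$. Both vanish at $(1,0)$, as do their derivatives with respect to $h$.

Subtracting (3.1) from (3.7) gives
$$h=h_1+Aw,\qquad h_1=J^\alpha(b_1h)+Z_2,\qquad w=-J^\alpha(bh+Z_1).$$
Inserting the first equation into the last gives $Aw=-\mathcal T(bh_1+Z_1)$, and this step is reversible. Hence (3.7) is equivalent to
$$(I-\mathcal V)h=(I-\mathcal Tb)Z_2-\mathcal TZ_1,\qquad\mathcal Vh=(I-\mathcal Tb)J^\alpha(b_1h). \tag{3.8}$$

Lemma 3.3 and (3.4) give $\|\mathcal Vh\|_{\gamma,t}\le CJ^\alpha[\|h\|_{\gamma,\cdot}](t)$. Thus $\mathcal V^n$ has norm at most $(CT^\alpha)^n/\Gamma(1+n\alpha)$, and $(I-\mathcal V)^{-1}$ is uniformly bounded.

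After applying this inverse, (3.8) is a fixed point equation. By Cauchy's estimates it is a contraction on a small ball of $\mathcal B$ whenever $|\lambda-1|<r_1$. Neither the ball nor $r_1$ depends on $\varepsilon$. The fixed point $h_\lambda$ is holomorphic in $\lambda$.

For real $\lambda\le1$ the fixed point is real. Equation (3.7) then has only one bounded real solution, namely $u+h_\lambda=u(\lambda\,\cdot)$. So $\lambda\mapsto u(\lambda t)$ extends holomorphically to $|\lambda-1|<r_1$, with a uniform bound. Cauchy's estimates in the variable $\log\lambda$ give (3.6).

*Step 2: uniqueness and the limit $\varepsilon\to0$.* From now on $A$ is the original operator. Suppose that $u_1,u_2$ satisfy (2.1) with additional terms $J^\alpha R_1$ and $J^\alpha R_2$ on the right, where $R_i\in L^2((0,T)\times\Omega)$. Then $w=u_1-u_2$ satisfies $A^{-1}w=J^\alpha F$, with
$$F=A^{-1}\big(f(u_1)-f(u_2)\big)-\big(\Phi(u_1)-\Phi(u_2)\big)+R_1-R_2.$$
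For $\Lambda>0$ we have
$$\int_0^Te^{-2\Lambda t}(F,w)\,dt\ge c\Lambda^\alpha\int_0^Te^{-2\Lambda t}\|w\|_{-1}^2\,dt.$$
Indeed, on a bounded spectral subspace of $A$ this follows from Plancherel's theorem and $\operatorname{Re}(\Lambda+i\nu)^\alpha\ge c\Lambda^\alpha$. One then lets the subspace increase. On the other hand,
$$(F,w)\le-\tfrac12a_0\|w\|^2+C\|w\|_{-1}^2+C\|R_1-R_2\|^2.$$
For large $\Lambda$ we obtain $\|w\|_{L^2(L^2)}\le C\|R_1-R_2\|_{L^2(L^2)}$. This proves uniqueness.

Since $A^{-1}A_\varepsilon=I-\varepsilon A_\varepsilon$, the solution $u_\varepsilon$ from Step 1 satisfies (2.1) with $R_\varepsilon=\varepsilon A_\varepsilon\Phi(u_\varepsilon)$. This term is uniformly bounded. By (2.2), (3.6) and the equation, it is also $O(\varepsilon t^{-\alpha})$. Hence $R_\varepsilon\to0$ in $L^2(L^2)$, and $u_\varepsilon$ converges to a solution $u$.

The bounds pass to the limit by weak-$*$ compactness. Applying $\partial_t^\alpha$ to (2.1) gives the last assertion. $\square$

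## 4. Convergence analysis: general source function

Fix $N$ with $t_N\le T$. Sequences are extended by zero to $n\le0$, and
$$|\!|\!|y|\!|\!|_a^2=\tau\sum_{n=1}^Nt_n^{2a}\|y^n\|^2,\qquad L=\sup|f'|.$$

Applying $A^{-1}$ to (2.6) shows that each step inverts the Lipschitz map
$$U\mapsto\omega_0t_n^{-\alpha}A^{-1}U+\Phi(U)-A^{-1}f(U)$$
on $L^2(\Omega)$. This map is strongly monotone if $\omega_0T^{-\alpha}\ge L^2/(2a_0\lambda_1)$. Since $\omega_0\ge c\tau^{-\alpha}$, the scheme is uniquely solvable for $\tau\le\tau_0$. Here and below $\tau_0\le1$ is independent of $k$, and $\tau_0=1$ if $f=0$.

### 4.1. Stability and consistency

**Lemma 4.1.** *Let $b^n,c^n\in L^\infty(\Omega)$ with $b^n\ge a_0$ and $|c^n|\le L$. Suppose that*
$$A^{-1}\partial_\tau^\alpha y^n+b^ny^n=A^{-1}\big(c^ny^n+t_n^{-\alpha}d^n\big)+r^n,\qquad1\le n\le N.$$
*If $\tau\le\tau_0$, then $|\!|\!|y|\!|\!|_{1/2}\le C\big(|\!|\!|d|\!|\!|_\beta+|\!|\!|r|\!|\!|_{1/2}\big)$.*

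*Proof.* Put $\psi^n=t_n^\beta y^n$, $B=|\!|\!|d|\!|\!|_\beta+|\!|\!|r|\!|\!|_{1/2}$ and
$$Q_m=\tau\sum_{n\le m}\Big(\sum_j\omega_j\psi^{n-j},\psi^n\Big)_{-1}.$$
Lemma 2.3 gives $\tau\sum_{n\le m}\|\psi^n\|_{-1}^2\le CQ_m$. Test the equation with $\tau t_ny^n$, sum over $n\le m$, and use $2\beta+\alpha=1$. Young's inequality yields
$$Q_m+\tau\sum_{n\le m}t_n\|y^n\|^2\le CB^2+CL^2\tau\sum_{n\le m}t_n^\alpha\|\psi^n\|_{-1}^2. \tag{4.1}$$
If $L=0$ we are done.

Otherwise, choose an integer $\ell$ with $\tau_0\le\ell\tau\le2\tau_0$, and let $\bar\psi^n=\ell^{-1}\sum_{j=1}^\ell\psi^{n-j}$. Then $\|\bar\psi^n\|_{-1}^2\le C\tau_0^{-1}Q_{n-1}$. The symbol of $\psi\mapsto\psi-\bar\psi$ is bounded by $\min(2,\ell|\theta|)$, so Lemma 2.3 also gives
$$\tau\sum_{n\le m}\|\psi^n-\bar\psi^n\|_{-1}^2\le C\tau_0^\alpha Q_m.$$
Fix $\tau_0$ so small that this contribution is absorbed in (4.1). The right side of (4.1) can then be replaced by $CB^2+C\tau\sum_{n\le m}t_n^\alpha Q_{n-1}$. Since $\tau\sum_nt_n^\alpha\le CT^\alpha$, the discrete Gronwall inequality completes the proof. $\square$

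The difference of two solutions of (2.6) satisfies an equation of this form. So Lemma 4.1 gives nonlinear stability uniformly in $k$, with no smallness condition on $a_1/a_0$ or on the data.

**Lemma 4.2.** *Let $V=u-v$ and $d^n=t_n^\alpha\big(\partial_t^\alpha V(t_n)-\partial_\tau^\alpha V(t_n)\big)$ for $n\ge1$. Then*
$$|\!|\!|d|\!|\!|_\beta+\tau^{-1}|\!|\!|d^n-d^{n-1}|\!|\!|_\beta\le Ct_N^\beta\,\mathcal E_N,\qquad\mathcal E_N=(Ck^2\tau)^k+\tau^{-2}(t_0/t_N)^\beta.$$

*Proof.* Put $s_n=\log t_0+n\tau$ for $n\in\mathbb Z$, and $W(s)=e^{\beta s}V(e^s)$. By (3.6), $W$ extends analytically from $s\le s_N$ to $s\le s_N+r_2$ for a fixed $r_2>0$, with
$$\|W^{(j)}(s)\|\le C^{j+1}j!\,e^{\beta s}.$$

Let $m=k+2$. Convolve a step function with $m$ normalized indicator functions of length $r_2/m$. This produces a cutoff $\chi$ that equals one for $s\le s_N$, vanishes for $s\ge s_N+r_2$, and satisfies $|\chi^{(j)}|\le(Cm)^j$ for $j\le m$. Replace $W$ by $\chi W$. Leibniz's rule gives
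$$\|W\|_{H^{k+2}(\mathbb R;L^2)}\le t_N^\beta(Ck)^k.$$

Define
$$R(s)=K(\partial_s)W(s)-\sum_{j\ge0}\omega_jW(s-j\tau).$$
By Lemmas 2.1 and 2.2, the corresponding Fourier multiplier satisfies
$$\big|K(i\nu)-K\big(\delta_k(e^{-i\tau\nu})/\tau\big)\big|\le C|\nu|\,(k\tau|\nu|/\rho)^k,\qquad\nu\in\mathbb R.$$
Hence $\|R\|_{H^1(\mathbb R;L^2)}\le t_N^\beta(Ck^2\tau)^k$. We also have the elementary inequality
$$\tau\sum_n\|R(s_n)\|^2+\tau^{-1}\sum_n\|R(s_n)-R(s_{n-1})\|^2\le C\|R\|_{H^1}^2.$$

By (2.3) and causality, $t_n^\beta d^n=R(s_n)+p^n$ for all $n\le N$, where
$$p^n=\sum_{j\ge\max(n,0)}\omega_jW(s_{n-j})-\mathbf 1_{\{n\le0\}}K(\partial_s)W(s_n).$$
The first sum is the convolution of $\omega$ with the sequence $W(s_n)\mathbf 1_{\{n\le0\}}$. This convolution has norm at most $C\tau^{-\alpha}$ on $\ell^2$. By (2.2) and (3.6), $\|K(\partial_s)W(s)\|\le Ce^{\beta s}$ for $s\le s_N$. Therefore
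$$\Big(\tau\sum_{n\le N}\|p^n\|^2\Big)^{1/2}\le C\tau^{-\alpha}t_0^\beta.$$
This proves the bound for $d$. The bound for its differences follows from
$$t_n^\beta(d^n-d^{n-1})=\big(t_n^\beta d^n-t_{n-1}^\beta d^{n-1}\big)-(e^{\beta\tau}-1)\,t_{n-1}^\beta d^{n-1}. \qquad\square$$

### 4.2. Error analysis

**Theorem 4.3.** *Assume (A1)–(A3), and let $u$ and $U^n$ solve (1.1) and (2.6). For all $k\ge1$, $\tau\le\tau_0$, $t_0>0$ and $n\ge1$ with $t_n\le T$,*
$$\|u(t_n)-U^n\|\le Ct_n^{-\alpha/2}\Big[(Ck^2\tau)^k+\tau^{-2}(t_0/t_n)^\beta\Big]. \tag{4.2}$$
*The constants $C$ and $\tau_0$ do not depend on $k$, $\tau$, $t_0$ or $n$. If $f=0$, they do not depend on $T$ either.*

*Proof.* It suffices to treat $n=N$. Put $u^n=u(t_n)$ and $X^n=U^n-u^n$ for $n\ge1$, with $X^n=0$ for $n\le0$. Then
$$A^{-1}\partial_\tau^\alpha X^n+\Phi(u^n+X^n)-\Phi(u^n)=A^{-1}\big(f(u^n+X^n)-f(u^n)+t_n^{-\alpha}d^n\big). \tag{4.3}$$
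The mean value theorem and Lemmas 4.1 and 4.2 give $|\!|\!|X|\!|\!|_{1/2}\le Ct_N^\beta\mathcal E_N$.

Next let $y^n=X^n-X^{n-1}$. The operator $t_n^\alpha\partial_\tau^\alpha$ is a discrete convolution, with weights $\omega_je^{-\beta j\tau}$, so it commutes with differences. Subtract $e^{-\alpha\tau}$ times equation (4.3) at level $n-1$ from that at level $n$. At level $0$ the equation is trivial.

By (3.6), $|u^n-u^{n-1}|_\infty\le C\tau$. Since $\Phi'$ and $\Phi''$ are bounded, we have pointwise in $\Omega$
$$\big[\Phi(u^n+X^n)-\Phi(u^n)\big]-e^{-\alpha\tau}\big[\Phi(u^{n-1}+X^{n-1})-\Phi(u^{n-1})\big]=b^ny^n+O(\tau|X^{n-1}|).$$
Here $b^n\in[a_0,a_1]$ is defined by $\Phi(u^n+X^n)-\Phi(u^n+X^{n-1})=b^ny^n$. The same decomposition holds for $f$, with a coefficient bounded by $L$.

Thus $y$ satisfies the hypothesis of Lemma 4.1, with $d^n-d^{n-1}$ in place of $d^n$ and with $\|r^n\|\le C\tau\|X^{n-1}\|$. It follows that $|\!|\!|y|\!|\!|_{1/2}\le C\tau t_N^\beta\mathcal E_N$.

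Finally, sum the identity
$$t_n\|X^n\|^2-t_{n-1}\|X^{n-1}\|^2=(t_n-t_{n-1})\|X^{n-1}\|^2+t_n\,(y^n,X^n+X^{n-1})$$
over $1\le n\le N$. This gives
$$t_N\|X^N\|^2\le C|\!|\!|X|\!|\!|_{1/2}^2+C\tau^{-1}|\!|\!|y|\!|\!|_{1/2}\,|\!|\!|X|\!|\!|_{1/2}\le Ct_N^{2\beta}\mathcal E_N^2.$$
Since $2\beta-1=-\alpha$, this is (4.2). $\square$

**Remark 4.1.** Let $f=0$, and let (A2) hold with $T=\infty$. Then (4.2) holds for all $n$. For fixed $t_0$ and $\tau$, reaching time $T$ takes only $O(\log T)$ steps.

## 5. Convergence analysis: source functions $t^\mu q$ and $t^\mu*q$

**Theorem 5.1.** *Let $g$ be given by (1.2), where $q$ is real on $[0,T]$ and holomorphic near $[0,T]$ with values in $L^\infty(\Omega)$. Let $v\in L^\infty(\Omega)$, and assume (A1) and (A3). Take $t_0=Te^{-N\tau}$, so that $t_N=T$, and fix $T_*\in(0,T]$. For large $N$ the following hold.*

*(i) For fixed $k\ge1$ and $\tau=\dfrac{k+2}{\beta}\,\dfrac{\log N}N$,*
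$$\max_{T_*\le t_n\le T}\|u(t_n)-U^n\|\le C_{k,T_*}\Big(\frac{\log N}N\Big)^k.$$

*(ii) For $\tau=N^{-2/3}$ and $k=\lceil c_*N^{1/3}\rceil$, with $c_*>0$ fixed and small enough,*
$$\max_{T_*\le t_n\le T}\|u(t_n)-U^n\|\le C_{T_*}e^{-cN^{1/3}}.$$

*Proof.* In the two cases of (1.2) we have, respectively,
$$G(t)=t^{\mu+\alpha}q(t),\qquad G(t)=t^{\mu+\alpha+1}\int_0^1(1-\sigma)^\mu q(\sigma t)\,d\sigma.$$
Both functions are bounded and holomorphic on $\Sigma_r$ for small $r$. So (A2) holds and Theorem 4.3 applies.

In (i), $\tau^{-2}(t_0/T)^\beta\le N^2N^{-k-2}=N^{-k}$. In (ii), $Ck^2\tau\le1/e$, so the first term in (4.2) is at most $e^{-k}$. Also $\tau^{-2}(t_0/T)^\beta=N^{4/3}e^{-\beta N^{1/3}}$. $\square$

## 6. The accuracy barrier

Consider formula (2.5) with arbitrary real weights, which may depend on $\tau$ in any way. Call it *positive definite* if $\omega(\xi)=\sum_j\omega_j\xi^j$ converges and has positive real part for $|\xi|<1$. By Parseval's identity and the Carathéodory–Toeplitz theorem, this is equivalent to $\omega_0>0$ together with
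$$\sum_nt_n\,\varphi^n\,\partial_\tau^\alpha\varphi^n\ge0\quad\text{for all finite real sequences.}$$

We test such formulas on the scalar problem $\partial_t^\alpha u=g$ with $v=0$. It is the instance of (1.1) in which $\Omega$ is a point, $A=1$ and $\Phi(w)=f(w)=w$. Let $\mathcal G$ be the set of real sources for which $G=t^\alpha g$ is holomorphic with $|G|\le1$ on $\Sigma_{1/2}$. With $t_N=T$ and $\tau$ fixed, define
$$\mathrm{Err}(\omega,\tau)=\sup_{g\in\mathcal G}\ \limsup_{N\to\infty}|U^N-u(T)|.$$
The limit sends $t_0$ to zero, so the starting point plays no role.

**Theorem 6.1.** *For all sufficiently small $\tau$,*
$$e^{-C/\sqrt\tau}\le\inf_\omega\mathrm{Err}(\omega,\tau)\le Ce^{-c/\sqrt\tau},$$
*where the infimum is over all positive definite formulas.*

*Proof.* The upper bound follows from Lemma 2.3 and Theorem 4.3 with $k=\lceil c_*\tau^{-1/2}\rceil$.

For the lower bound, let $E>0$ satisfy $\mathrm{Err}(\omega,\tau)\le E$. We may assume that $E$ is smaller than a suitable constant. Put $R=\frac14\log(1/E)$.

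For real $\nu$, let $G(t)=e^{-|\nu|}t^{i\nu}$ and $p=\beta+i\nu$. The real and imaginary parts of $t^{-\alpha}G$ on $(0,T]$ belong to $\mathcal G$. By (2.3), $u(T)=G(T)/K(p)$. If $\omega_j'$ are the Taylor coefficients of $1/\omega$, then
$$U^N=G(T)\sum_{j<N}\omega_j'e^{-j\tau p}\longrightarrow\frac{G(T)}{\omega(e^{-\tau p})}\qquad(N\to\infty).$$
Consequently
$$\Big|\frac{K(p)}{\omega(e^{-\tau p})}-1\Big|\le2Ee^{|\nu|}|K(p)|\le C\sqrt E,\qquad|\nu|\le R. \tag{6.1}$$

On $\operatorname{Re}p\ge\beta$, both $K(p)$ and $\omega(e^{-\tau p})$ have positive real part. Hence
$$\Psi(p)=\exp\Big(i\log\frac{K(p)}{\omega(e^{-\tau p})}\Big)-1,$$
with the principal logarithm, is holomorphic there and bounded by $e^\pi+1$. By (6.1), $|\Psi|\le C\sqrt E\le e^{-R}$ on the segment $[\beta-iR,\beta+iR]$.

Let $p_1=\beta+(1+2\pi i)/\tau$. The Poisson kernel of the half-plane shows that this segment has harmonic measure at least $c\min(R\tau,1)$ at $p_1$. The two-constants theorem [17] gives
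$$|\Psi(p_1)|\le(e^\pi+1)\exp\big(-cR\min(R\tau,1)\big).$$

On the other hand, $\omega(e^{-\tau p_1})=\omega(e^{-1-\beta\tau})$ is a positive real number. By Stirling's formula,
$$|1+\Psi(p_1)|=e^{-\arg K(p_1)}\longrightarrow e^{-\alpha\arctan2\pi}<1\qquad(\tau\to0).$$
So $|\Psi(p_1)|\ge c$ for small $\tau$, uniformly in $\omega$. It follows that $R\min(R\tau,1)\le C$, and hence $R\le C\tau^{-1/2}$. $\square$

## 7. Conclusions

For quasilinear subdiffusion with bounded initial data and the singular sources (1.2), multistep time stepping can have any order while remaining positive definite. Its best accuracy on the mesh $t_0e^{n\tau}$ is $e^{-c/\sqrt\tau}$, and the filtered BDF formulas (2.4) attain this rate up to the value of $c$.

The results concern the time discretization and are asymptotic. The constants are not uniform as $\alpha\to1$, and no numerical experiments have been carried out. The lower bound does not cover methods with several coupled unknowns per step. Degenerate diffusivities, and products $t^\mu q$ with $\mu<-\alpha$, for which the solution is in general unbounded, are not treated.

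## References

1. M. Al-Maskari and S. Karaa, Numerical approximation of semilinear subdiffusion equations with nonsmooth initial data, SIAM J. Numer. Anal. 57 (2019).
2. S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
3. P. Bénilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in Contributions to Analysis and Geometry, 1981.
4. H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in Contributions to Nonlinear Functional Analysis, 1971.
5. M. Chen, J. Shi and Z. Zhou, Modified BDF2 schemes for subdiffusion models with a singular source term, arXiv preprint, July 2022.
6. P. Clément, G. Gripenberg and S.-O. Londen, Schauder estimates for equations with fractional derivatives, Trans. Amer. Math. Soc. 352 (2000).
7. P. Clément, S.-O. Londen and G. Simonett, Quasilinear evolutionary equations and continuous interpolation spaces, J. Differential Equations 196 (2004).
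8. G. Dahlquist, A special stability problem for linear multistep methods, BIT 3 (1963).
9. G. Dahlquist, G-stability is equivalent to A-stability, BIT 18 (1978).
10. R. D. Grigorieff and J. Schroll, Über A(α)-stabile Verfahren hoher Konsistenzordnung, Computing 20 (1978).
11. L. I. Ignat, Energy methods and optimal decay for time-fractional equations, arXiv:2611.07185.
12. R. Jeltsch and O. Nevanlinna, Stability and accuracy of time discretizations for initial value problems, Numer. Math. 40 (1982).
13. B. Jin, B. Li and Z. Zhou, Correction of high-order BDF convolution quadrature for fractional evolution equations, SIAM J. Sci. Comput. 39 (2017).
14. B. Jin, Q. Quan, B. Wohlmuth and Z. Zhou, Regularity analysis and high-order time stepping scheme for quasilinear subdiffusion, arXiv:2407.19146.
15. N. Kopteva and S. Kelly, Pointwise-in-time error bounds for semilinear and quasilinear fractional subdiffusion equations on graded meshes, arXiv:2506.12954.
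16. N. Kopteva and L. Wang, Error analysis of a backward L2 method on graded meshes for linear and semilinear subdiffusion equations, arXiv:2610.23780.
17. T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
18. B. Li and S. Ma, Exponential convolution quadrature for nonlinear subdiffusion equations with nonsmooth initial data, SIAM J. Numer. Anal. 60 (2022).
19. B. Li, Y. Lin, S. Ma and Q. Rao, An exponential spectral method using VP means for semilinear subdiffusion equations with rough data, SIAM J. Numer. Anal. 61 (2023).
20. M. López-Fernández and Ł. Płociniczak, Convolution quadrature for the quasilinear subdiffusion equation, SIAM J. Numer. Anal. (2025).
21. C. Lubich, Convolution quadrature and discretized operational calculus I, Numer. Math. 52 (1988).
22. R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, Phys. Rep. 339 (2000).
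23. S. G. Samko, A. A. Kilbas and O. I. Marichev, Fractional Integrals and Derivatives, Gordon and Breach, 1993.
24. J. Shi and M. Chen, High-order BDF convolution quadrature for subdiffusion models with a singular source term, arXiv:2305.03384.
25. K. Wang and Z. Zhou, High-order time stepping schemes for semilinear subdiffusion equations, SIAM J. Numer. Anal. 58 (2020).
26. B. Yin, G. Zhang, Y. Liu and H. Li, Convolution quadrature for Hadamard fractional calculus and correction methods for the subdiffusion with singular source terms, arXiv:2311.06869.
27. R. Zhang and D. Wang, Regularity and high-order time stepping for semilinear subdiffusion equations with singular initial data beyond the $L^\infty$ framework, arXiv:2607.10100.
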